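\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{construction}{Construction}

\newcommand{\SM}{\textsc{Stable Marriage}}
\newcommand{\SR}{\textsc{Stable Roommates}}
\newcommand{\ESR}{\textsc{Egalitarian Stable Roommates}}
\newcommand{\SRB}{\textsc{Min-Block-Pair Stable Roommates}}
\newcommand{\MIS}{\textsc{Multi-Colored Independent Set}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\link}{link}

\title{How simple is it to satisfy (almost) all roommates?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
In the \SR{} problem, agents rank each other and have to be paired up so that no two of them would rather leave their partners for each other. Chen, Hermelin, Sorge, and Yedidsion proved that finding a stable matching of egalitarian cost at most~$\gamma$ is fixed-parameter tractable in~$\gamma$, even with ties and incomplete lists. We give a short proof: orient every pair of agents at random and compute one maximum-weight matching. This succeeds with probability at least $2^{-\gamma}$. Its deterministic version improves the dependence on the parameter from $\gamma^{O(\gamma)}$ to $2^{\gamma+o(\gamma)}$.

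The same authors proved that finding a matching with at most $\beta$ blocking pairs is W[1]-hard in~$\beta$, for strict preference lists of length at most five. We simplify this proof as well, and the simpler reduction needs only lists of length at most three.
\end{abstract}

\section{Introduction}

This paper gives simpler proofs of the two main results of Chen, Hermelin, Sorge, and Yedidsion~\cite{CHSY}, an algorithm and a hardness result for variants of \SR. We first recall the setting.

\paragraph*{\SM{} and \SR.}
A matching of agents is \emph{stable} if it has no \emph{blocking pair}, that is, no two agents who strictly prefer each other to what the matching gives them. In the two-sided \SM{} problem, a stable matching always exists~\cite{GS}. In \SR, where there are no sides, it may not. Existence can be decided in quadratic time for strict preferences~\cite{Irving} and is NP-complete once ties are allowed~\cite{Ronn}.

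\paragraph*{Optimization variants.}
If there are many stable matchings, one would like the best of them. If there are none, one would like to come close.

\subparagraph*{Egalitarian optimal stable matchings.}
The egalitarian cost of a matching is the sum of the ranks that the agents give to their partners. \ESR{} asks for a stable matching of cost at most~$\gamma$, and it is NP-hard even without ties~\cite{Feder}. Chen et al.~\cite[Theorem~1]{CHSY} solve it for $n$ agents with ties and incomplete lists. Their theorem states a running time of $2^{O(\gamma^3)}n^3(\log n)^3$, and their analysis gives $\gamma^{O(\gamma)}n^3(\log n)^3$, the bound recorded in the survey~\cite{Chen}. The algorithm adds dummy agents, sorts the edges into zero, harmless, and critical ones, and runs two nested rounds of random separation. These rest on two counting lemmas and four reduction rules, and they end in a weighted matching problem.

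\subparagraph*{Matchings with few blocking pairs.}
\SRB{} asks for a matching with at most $\beta$ blocking pairs. For strict preferences it is solvable in $n^{O(\beta)}$ time~\cite{ABM}. It is polynomial-time solvable for lists of length at most two, and NP-hard for length three~\cite{BMM}. Chen et al.~\cite[Theorem~2]{CHSY} prove W[1]-hardness in $\beta$ for length five, which is also the length quoted in recent work~\cite{CRS,GKM}. Hardness of parameterized approximation is shown in~\cite{CRS}.

\paragraph*{Our contributions.}
The main theorem is the following form of \cite[Theorem~1]{CHSY}. It implies both of the running times above.

\begin{theorem}\label{thm:egal}
\ESR{} with $n$ agents and cost bound~$\gamma$, with ties and incomplete lists allowed, has a deterministic algorithm running in $2^{\gamma}\gamma^{O(\log\gamma)}\cdot n^3\log n$ time.
\end{theorem}

The idea is to draw an arc from each agent to everyone it strictly prefers to its partner. The egalitarian cost is the number of arcs, and a blocking pair is a pair of opposite arcs. If we fix in advance one permitted direction for each pair of agents, then every matching that respects these directions is stable. A solution needs only $\gamma$ of the directions to be right. Ties and unmatched agents require no separate treatment.

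Chen et al.\ ask whether their running time is tight. Theorem~\ref{thm:egal} shows that it is not. They also note that the reduction of Feder~\cite{Feder} rules out $2^{o(\gamma)}n^{O(1)}$ time under the Exponential Time Hypothesis (ETH), so a single-exponential dependence is the best one can expect.

Our second theorem implies \cite[Theorem~2]{CHSY}.

\begin{theorem}\label{thm:block}
For strict preference lists of length at most three, \SRB{} is W[1]-hard with respect to~$\beta$. Under ETH, this case cannot be solved in $f(\beta)\cdot n^{o(\beta)}$ time for any computable function~$f$.
\end{theorem}

Table~\ref{tab:results} compares the old and the new proofs.

\begin{table}[ht]
\centering
\begin{tabular}{lcc}
\toprule
 & Chen et al.~\cite{CHSY} & This paper\\
\midrule
\emph{Egalitarian cost}\\
\quad Rounds of separation & 2 & 1\\
\quad Reduction rules & 4 & 0\\
\quad Running time & $\gamma^{O(\gamma)}n^3(\log n)^3$ & $2^{\gamma+o(\gamma)}n^3\log n$\\[1ex]
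\emph{Blocking pairs}\\
\quad Gadgets & cycles with triangles, even cycles & cycles, paths\\
\quad List length & 5 & 3\\
\bottomrule
\end{tabular}
\caption{The two results and their proofs.}
\label{tab:results}
\end{table}

\paragraph*{Related work and credit.}
The plan of following random separation~\cite{CCC} by a weighted matching computation is taken from~\cite{CHSY}. What we change is the object that is guessed. That every edge must be ruled out as a blocking pair by one of its two ends is the familiar stability constraint; see, for example,~\cite{Rothblum}. Miyazaki and Tamaki~\cite{MT} also reduce stability with ties to ordinary matching after a guess. They guess one man for each woman, and find a largest stable marriage in time single-exponential in~$n$.

Our hardness proof streamlines that of~\cite{CHSY}. The use of two odd cycles per color, and of an alternating chain per vertex with links between the chains, is theirs. Odd preference cycles as obstacles to stability go back to~\cite{GS,Tan}. Our change is to let the agents of the second cycle rank the chain first. This removes the triangles attached to the cycles in~\cite{CHSY} and lets each chain be a path. No lemma of~\cite{CHSY} is used below.

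\section{Definitions and notations}

We use the model of~\cite{CHSY}. Let $V=\{1,\dots,n\}$ be the set of agents. Agent $v$ has a set $V_v\subseteq V\setminus\{v\}$ of \emph{acceptable} agents and a \emph{preference list}, which is a complete and transitive relation $\succeq_v$ on~$V_v$. Its strict part is $\succ_v$, and ``prefers'' always refers to~$\succ_v$. The list is \emph{strict} if it has no ties. The symbol $\bot$ stands for having no partner, and we put $x\succ_v\bot$ for all $x\in V_v$.

The edges of the \emph{acceptability graph} are the pairs of mutually acceptable agents. A \emph{matching} $M$ is a set of disjoint edges, and $M(v)\in V_v\cup\{\bot\}$ is the partner of~$v$. An edge $\{u,v\}$ \emph{blocks} $M$ if $v\succ_u M(u)$ and $u\succ_v M(v)$. The matching is \emph{stable} if no edge blocks it. For $y\in V_v\cup\{\bot\}$, define
\[
\rank_v(y)=|\{x\in V_v : x\succ_v y\}|,
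\qquad
\cost(M)=\sum_{v\in V}\rank_v(M(v)).
\]
We call $\cost(M)$ the \emph{egalitarian cost}. As in~\cite{CHSY,MS}, an unmatched agent pays the length of its list. \ESR{} asks whether some stable matching has $\cost(M)\le\gamma$. \SRB{} asks whether some matching is blocked by at most $\beta$ edges.

An \emph{arc} is an ordered pair of distinct agents. A \emph{tournament} is a set of arcs containing exactly one of $(u,v)$ and $(v,u)$ for every two agents $u\ne v$.

The algorithm uses two standard results.

\begin{proposition}[Weighted matching; see \cite{Gabow}]\label{prop:matching}
In an $n$-vertex graph with integer edge weights, a matching of maximum total weight can be found with $O(n^3)$ operations.
\end{proposition}

\begin{proposition}[Universal sets \cite{NSS}; see {\cite[Section~5.6]{Cygan}}]\label{prop:universal}
Given an $m$-element set $P$ and an integer $k$ with $1\le k\le m$, one can construct in $2^k k^{O(\log k)}m\log m$ time a family $\mathcal F$ of $2^k k^{O(\log k)}\log m$ subsets of $P$ with the following property. Whenever $S'\subseteq S\subseteq P$ and $|S|\le k$, some $F\in\mathcal F$ satisfies $F\cap S=S'$.
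\end{proposition}

\section{Minimizing the egalitarian cost}

We first give a randomized algorithm and then replace its coin tosses by a universal set. The cost of a matching never exceeds $n^2$, so we assume $\gamma\le n^2$. All numbers below then have $O(\log n)$ bits.

\subsection{Warm-up: A random tournament}

The \emph{wishes} of a matching $M$ are the arcs in
\[
W(M)=\{(v,x) : v\in V,\ x\in V_v,\ x\succ_v M(v)\}.
\]

\begin{lemma}\label{lem:wishes}
Every matching $M$ satisfies $\cost(M)=|W(M)|$. It is stable if and only if $W(M)$ is contained in a tournament.
\end{lemma}

\begin{proof}
Exactly $\rank_v(M(v))$ wishes start at~$v$, which gives the first claim. A pair $\{u,v\}$ blocks $M$ exactly when both $(u,v)$ and $(v,u)$ are wishes. A set of arcs extends to a tournament exactly when it contains no two opposite arcs.
\end{proof}

Once the tournament is fixed, only a matching problem remains.

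\begin{lemma}\label{lem:fixed}
Given a tournament~$T$, one can find in $O(n^3)$ time a matching $M$ with $W(M)\subseteq T$ and $|W(M)|\le\gamma$, or decide that there is none.
\end{lemma}

\begin{proof}
Give each arc of $T$ price~$1$, and every other arc price $\gamma+1$. A matching $M$ is as required if and only if the total price of $W(M)$ is at most~$\gamma$. It therefore suffices to minimize this total.

For $y\in V_v\cup\{\bot\}$, let $c_v(y)$ be the total price of the arcs $(v,x)$ with $x\succ_v y$. One scan of each list computes these numbers, in $O(n^2)$ time overall. The price of $W(M)$ is
\[
\sum_{v\in V}c_v(M(v))
=\sum_{v\in V}c_v(\bot)-\sum_{\{u,v\}\in M}\bigl(c_u(\bot)-c_u(v)+c_v(\bot)-c_v(u)\bigr).
\]
The first sum on the right does not depend on~$M$. Take the expression in large parentheses as the weight of the edge $\{u,v\}$. A maximum-weight matching of the acceptability graph then minimizes the price, and Proposition~\ref{prop:matching} finds one.
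\end{proof}

Now choose $T$ by tossing a fair coin for each pair of agents, and apply Lemma~\ref{lem:fixed}. By Lemma~\ref{lem:wishes}, any matching returned is stable and has cost at most~$\gamma$. Conversely, if such a matching $M$ exists, then its at most $\gamma$ wishes lie on distinct pairs. Hence $W(M)\subseteq T$ with probability at least $2^{-\gamma}$, and in that event a matching is returned. Thus $2^\gamma$ independent trials find a solution, if there is one, with probability at least $1-1/e$, in $O(2^\gamma n^3)$ time.

\subsection{The deterministic algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:egal}]
If $\gamma=0$, then a solution has no wishes, and Lemma~\ref{lem:fixed} with any one tournament decides the instance. Otherwise, let $P$ be the set of all $\binom n2$ pairs of agents, and take the family $\mathcal F$ of Proposition~\ref{prop:universal} for $k=\min\{\gamma,|P|\}$. For $F\in\mathcal F$, let $T_F$ be the tournament that directs the pairs in $F$ from the smaller agent to the larger one, and all other pairs the opposite way. Apply Lemma~\ref{lem:fixed} to every~$T_F$. Return the first matching found, and reject if there is none.

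A returned matching is stable and has cost at most~$\gamma$, by Lemma~\ref{lem:wishes}. Conversely, let $M$ be a stable matching of cost at most~$\gamma$. Let $S$ be the set of pairs that carry a wish of~$M$. By Lemma~\ref{lem:wishes}, $|S|\le k$, and each pair in $S$ carries exactly one wish. Let $S'\subseteq S$ consist of the pairs whose wish points from the smaller agent to the larger one. Some $F\in\mathcal F$ has $F\cap S=S'$, which means $W(M)\subseteq T_F$. So the algorithm does not reject.

There are $2^\gamma\gamma^{O(\log\gamma)}\log n$ calls, each taking $O(n^3)$ time. The construction of $\mathcal F$ fits within the same bound.
\end{proof}

Trying $\gamma=0,1,2,\dots$ in turn finds a stable matching of minimum cost, if one exists, within the same bound for the optimal~$\gamma$.

\section{Minimizing the number of blocking pairs}

We reduce from \MIS. Its input is a graph $H$ whose vertices are partitioned into nonempty classes $U_1,\dots,U_k$. The question is whether $H$ has an independent set with one vertex in each class. This problem is W[1]-hard in~$k$~\cite{FHRV}, and under ETH it has no $f(k)\cdot|H|^{o(k)}$-time algorithm for computable $f$~\cite[Corollary~14.23]{Cygan}. Adding to a class a copy of one of its vertices, with the same neighbors, does not change the answer. We may therefore assume that every class has odd size at least three.

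Each class becomes two odd cycles, and each vertex becomes a path joining the two cycles of its class. The first cycles use up the budget of blocking pairs. Each second cycle must then match one of its agents into a path, and this selects a vertex.

\begin{construction}\label{con:main}
Order each class cyclically, and write $v^+$ and $v^-$ for the successor and the predecessor of a vertex~$v$. For each vertex $v$, of degree $d=d(v)$, create the agents
\[
a_v=x_v^0,\quad x_v^1,\quad\dots,\quad x_v^{2d},\quad x_v^{2d+1}=b_v.
\]
Number the edges at $v$ from $1$ to~$d$. If the edge $\{u,v\}$ has number $i$ at $v$ and number $i'$ at~$u$, put $\link(x_v^{2i})=x_u^{2i'}$. The preference lists are as follows, for $1\le i\le d$:
\[
\begin{array}{ll}
\text{Agent }a_v\colon & a_{v^+}\succ a_{v^-}\succ x_v^1,\\[.5ex]
\text{Agent }x_v^{2i-1}\colon & x_v^{2i-2}\succ x_v^{2i},\\[.5ex]
\text{Agent }x_v^{2i}\colon & x_v^{2i-1}\succ \link(x_v^{2i})\succ x_v^{2i+1},\\[.5ex]
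\text{Agent }b_v\colon & x_v^{2d}\succ b_{v^+}\succ b_{v^-}.
\end{array}
\]
Set $\beta=k$.
\end{construction}

All lists are strict and have length at most three. The number of agents is even, and the construction takes polynomial time. The acceptability graph consists of the paths $x_v^0,\dots,x_v^{2d(v)+1}$, the \emph{links}, and for each class $U_j$ the two odd cycles $A_j=(a_v)_{v\in U_j}$ and $B_j=(b_v)_{v\in U_j}$. On every one of these cycles, each agent prefers its successor to its predecessor.

\begin{lemma}\label{lem:cycle}
Let $C$ be one of the cycles $A_j$ or $B_j$, and let $M$ be a matching.
\begin{enumerate}
\item If no edge of $C$ blocks $M$, then some agent of $C$ has a partner outside $C$ whom it prefers to its predecessor.
\item If $M$ matches all agents of $C$ except $z$ along edges of~$C$, then the only edge of $C$ that can block $M$ joins $z$ to its predecessor.
\end{enumerate}
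\end{lemma}

\begin{proof}
(1) Since $C$ is odd, some agent $z$ of $C$ is not matched along~$C$. Let $y$ be its predecessor. As $\{y,z\}$ does not block, either $z$ prefers its partner to~$y$, or $y$ prefers its partner to~$z$. In the first case $z$ is the required agent. In the second case $y$ is, because $y$ prefers $z$ to its own predecessor.

(2) List $C$ in cyclic order as $z=z_0,z_1,\dots,z_{2t}$. Each $z_{2i-1}$ is matched to its successor~$z_{2i}$, so it lies in no blocking edge of~$C$. The only edge of $C$ avoiding all these agents is $\{z_{2t},z_0\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:block}]
We show that $H$ has a multi-colored independent set if and only if the instance of Construction~\ref{con:main} has a matching with at most $k$ blocking pairs. Both claims follow, since $\beta=k$ and $n$ is polynomial in~$|H|$.

For the ``only if'' part, let $I$ be a multi-colored independent set. For $v\in I$, match $x_v^{2i}$ with $x_v^{2i+1}$ for $0\le i\le d(v)$. For $v\notin I$, match $x_v^{2i-1}$ with $x_v^{2i}$ for $1\le i\le d(v)$. Exactly one agent of each cycle is now matched. Match the others along their cycle. We check the three kinds of edges.
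\begin{itemize}
\item \emph{Paths.} If $v\in I$, then every agent $x_v^i$ with odd $i$ has its first choice. If $v\notin I$, then $x_v^2,x_v^4,\dots,x_v^{2d(v)}$ have their first choices, and $a_v$ prefers its partner to~$x_v^1$. In both cases no edge of the path blocks.
\item \emph{Links.} Every edge of $H$ has an end $v\notin I$. The corresponding link contains one of $x_v^2,x_v^4,\dots,x_v^{2d(v)}$, who has its first choice. So no link blocks.
\item \emph{Cycles.} By Lemma~\ref{lem:cycle}(2), at most one edge of each cycle blocks. On~$B_j$ that edge would contain $b_v$ with $v\in I$, who has its first choice. So only the $k$ cycles $A_j$ contribute.
\end{itemize}
Hence there are at most $k$ blocking pairs.

For the ``if'' part, let $M$ have at most $k$ blocking pairs. The agents of $A_j$ rank their neighbors outside $A_j$ last. By Lemma~\ref{lem:cycle}(1), each $A_j$ therefore contains a blocking edge. This exhausts the budget, so
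\begin{equation}\label{eq:only}
\text{every blocking pair of $M$ is an edge of some $A_j$.}
\end{equation}
Now Lemma~\ref{lem:cycle}(1), applied to~$B_j$, gives a vertex $v\in U_j$ with $M(x_v^{2d(v)})=b_v$. Let $I$ consist of one such vertex from each class.

We claim that $M(x_v^{2i})=x_v^{2i+1}$ for all $v\in I$ and $0\le i\le d(v)$. This holds for $i=d(v)$. If it holds for some $i\ge1$, then $x_v^{2i}$ prefers $x_v^{2i-1}$ to its partner. By~\eqref{eq:only} these two agents do not block, so $x_v^{2i-1}$ is matched to the only agent it prefers to~$x_v^{2i}$, namely $x_v^{2i-2}$. The claim follows by downward induction.

Thus, for $v\in I$, each agent $x_v^{2i}$ with $1\le i\le d(v)$ has its last choice and prefers $\link(x_v^{2i})$. If two vertices of $I$ were adjacent, the link between their paths would block~$M$, contradicting~\eqref{eq:only}. So $I$ is independent.
\end{proof}

Chen et al.\ also count \emph{blocking agents}, the agents that lie in some blocking pair. Their hardness result for this measure improves in the same way.

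\begin{corollary}
For strict preference lists of length at most three, deciding whether some matching has at most $\eta$ blocking agents is W[1]-hard with respect to~$\eta$.
\end{corollary}

\begin{proof}
Use Construction~\ref{con:main} with $\eta=2k$. A matching with at most $k$ blocking pairs has at most $2k$ blocking agents. Conversely, every matching has at least two blocking agents on each~$A_j$. If it has at most $2k$ in total, then there are no others. Hence \eqref{eq:only} holds, and the argument above applies.
\end{proof}

\section{Conclusion and outlook}

Both main results of~\cite{CHSY} have short proofs, and in both cases the shorter proof gives a stronger statement. \ESR{} is solvable in time single-exponential in~$\gamma$. For \SRB, the list length three in Theorem~\ref{thm:block} cannot be lowered unless $\mathrm{FPT}=\mathrm{W[1]}$, since length two is polynomial-time solvable~\cite{BMM}.

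We leave two questions. The first is whether the base $2$ in Theorem~\ref{thm:egal} can be reduced. The second, raised in~\cite{CHSY}, is whether \ESR{} with ties has a kernel of size polynomial in~$\gamma$.

\end{document}
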